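\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Every symmetric space is a leaf of symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
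We prove that every Riemannian symmetric space $S$ is isometric to the leaf of symmetry of an irreducible non-symmetric homogeneous space. The latter can be chosen compact exactly when $S$ has non-negative curvature, and simply connected exactly when $S$ has connected holonomy. We also show that leaves of symmetry of compact homogeneous spaces need not be closed, and we determine all pairs formed by a leaf and its closure. This answers two questions of Cidre-D\'iaz, Olmos and Rodr\'iguez-V\'azquez.
\end{abstract}
\maketitle

\section{Introduction}

A Killing vector field $X$ on a Riemannian manifold $M$ is an \emph{infinitesimal transvection} at $p$ if $(\nabla X)_p=0$. The values at $p$ of such fields form a subspace $\g s_p\subset T_pM$. When $M$ is homogeneous, these subspaces define the \emph{distribution of symmetry} $\g s$, introduced by Olmos, Reggiani and Tamaru~\cite{ORT}. Its rank, the \emph{index of symmetry}, equals $\dim M$ precisely when $M$ is symmetric. The distribution is integrable, and its leaves are mutually isometric, totally geodesic, globally symmetric spaces, see \cite[\S3]{ORT} and \cite[Corollary~2.3]{BOR}. Any one of them is called the \emph{leaf of symmetry} of $M$.

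Which symmetric spaces arise in this way? The question is of interest for \emph{irreducible} $M$, by which we mean that the universal cover of $M$ is not a Riemannian product. Compact naturally reductive spaces have leaves of group type~\cite{ORT}, and K\"ahler flag manifolds have Hermitian symmetric leaves~\cite{Podesta}. Other examples come from nested symmetric pairs~\cite{ORT,Reggiani} and from centrioles~\cite{BOR}. Recently, Cidre-D\'iaz, Olmos and Rodr\'iguez-V\'azquez \cite[Theorem~C]{COR} realized the families $\s{SO}_{2n}/\s U_n$, $\s{SU}_n/\s{SO}_n$ and $\s{Sp}_n/\s U_n$, together with six further spaces, and they asked whether every irreducible symmetric space can be realized. Our first result extends their list to all symmetric spaces.

\begin{TheoremA}
Let $S$ be any Riemannian symmetric space, not necessarily irreducible, compact or simply connected. Then $S$ is isometric to the leaf of symmetry of an irreducible non-symmetric homogeneous space $M$. Moreover:
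\begin{enumerate}[\rm(i)]
\item $M$ can be chosen compact if and only if $S$ has non-negative sectional curvature.
\item $M$ can be chosen simply connected if and only if the holonomy group of $S$ is connected.
\end{enumerate}
If both conditions hold, then $M$ can be chosen compact and simply connected.
\end{TheoremA}

In particular, every simply connected symmetric space of compact type, with arbitrary scalings of its factors, is the leaf of symmetry of a compact, simply connected, irreducible, non-symmetric homogeneous space. So is $\R^l$, in which case the leaves cannot be closed.

This bears on a second question, stated as open in \cite[Remark~2.3]{COR}: are leaves of symmetry always closed? For compact $M$ this was known when the leaf has no local Euclidean factor~\cite{ORT,BOR}, and when the isotropy representation has two inequivalent irreducible summands \cite[Theorem~3.5]{COR}. To describe the general case, let $F$ be a compact symmetric space with universal cover $\R^d\times F'$, where $F'$ is of compact type. A \emph{linear leaf} of $F$ is the image in $F$ of $\g a\times F'$, for some subspace $\g a\subset\R^d$.

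\begin{TheoremB}
The leaves of symmetry of compact homogeneous spaces have the following properties.
\begin{enumerate}[\rm(i)]
\item The closure $F$ of a leaf $L$ is a totally geodesic compact symmetric space, and $L$ is a linear leaf of $F$. The closures of the leaves are the fibers of a homogeneous fibration.
\item Conversely, every pair formed by a compact symmetric space $F$ and a dense linear leaf $L\subset F$ arises in this way from a compact irreducible non-symmetric homogeneous space.
\item There are irreducible left-invariant metrics on $\s S^3\times\s S^3$ with non-closed leaves. In compact simply connected homogeneous spaces of dimension at most $5$, all leaves are closed.
\end{enumerate}
\end{TheoremB}

Our starting point is the fact that doubling a normal homogeneous metric along a symmetric fiber makes the transvections of the fiber extend to the total space. This idea is due to~\cite{ORT}, and it is developed in \cite[Proposition~3.7]{COR}. It only gives a lower bound for $\g s$, since the total space may have unexpected Killing fields. We obtain the upper bound without any classification, by building spaces whose Ricci tensor determines all their Killing fields. We then couple these spaces to copies of $\s{SU}_2$, which removes the unwanted directions from $\g s$ and makes the metric irreducible. The resulting spaces have large dimension, and we make no attempt to minimize it.

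\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains the preliminaries. In Section~\ref{sec:closure} we prove parts (i) and (iii) of Theorem~B. In Section~\ref{sec:blocks} we construct homogeneous fibrations with a prescribed compact (\S\ref{subsec:compact}) or non-compact (\S\ref{subsec:noncompact}) symmetric fiber. In Section~\ref{sec:real} we introduce the coupling and complete the proofs of both theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Killing fields on homogeneous spaces}
All manifolds are connected, and $\KK(M)$ denotes the Lie algebra of Killing fields of $M$. A Killing field $X$ is a transvection at $o$ if and only if $(dX^\flat)_o=0$, because $dX^\flat=2\langle\nabla_{\cdot}X,\cdot\rangle$.

Let $M=\s G/\s H$ have base point $o$, and let $X^*$ be the Killing field induced by $X\in\g g$. We regard the metric as a semidefinite form $Q$ on $\g g$ with kernel $\g h$, and a $\s G$-invariant $1$-form $\theta$ as an element of $\g g^*$. The Koszul formula for Killing fields and the identity $[U^*,V^*]=-[U,V]^*$ give
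\begin{equation}\label{eq:koszul}
\begin{aligned}
d(X^*)^\flat(U^*,V^*)_o&=Q([X,U],V)-Q([X,V],U)-Q(X,[U,V]),\\
d\theta(U^*,V^*)_o&=-\theta([U,V]).
\end{aligned}
\end{equation}
If $\s G$ is compact, we fix an $\Ad(\s G)$-invariant inner product $b$ and write $Q=b(A\,\cdot,\cdot)$. Then
\begin{equation}\label{eq:Phi}
d(X^*)^\flat_o=b(\Phi_X\,\cdot,\cdot),\qquad\text{where}\quad \Phi_X=A\ad_X+\ad_XA-\ad_{AX}.
\end{equation}

Suppose that $\s G$ is unimodular, with Killing form $B$ and reductive decomposition $\g g=\g h\oplus\g m$. If $\{e_\alpha\}$ is an orthonormal basis of $\g m$, then by \cite[7.38]{Besse}
\begin{equation}\label{eq:ricci}
\Ric(X,Y)=-\tfrac12\sum_\alpha Q([X,e_\alpha],[Y,e_\alpha])-\tfrac12B(X,Y)+\tfrac14\sum_{\alpha,\beta}Q([e_\alpha,e_\beta],X)\,Q([e_\alpha,e_\beta],Y).
\end{equation}
We will use two standard facts.
\begin{itemize}
\item[(R)] A $\s G$-invariant vector field that spans a one-dimensional eigenspace of the Ricci tensor is invariant under $\Isom^0(M)$.
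\item[(P)] If $M'$ and $M''$ are complete and simply connected, and $M'$ has no Euclidean de Rham factor, then $\KK(M'\times M'')=\KK(M')\oplus\KK(M'')$, see \cite[Theorem~VI.3.5]{KN}. In that case, the distribution of symmetry of the product is the sum of those of the factors.
\end{itemize}
Recall that a compact simply connected manifold has no Euclidean de Rham factor.

\begin{lemma}\label{lem:semi}
Let $g_\varepsilon$ be a continuous family of $\s G$-invariant metrics on a simply connected homogeneous space $M=\s G/\s H$. Then $\dim\KK(M,g_\varepsilon)\le\dim\KK(M,g_0)$ for all small $\varepsilon$.
\end{lemma}

\begin{proof}
Homogeneous metrics are analytic. By Nomizu's theorem~\cite{Nomizu}, the isotropy subalgebra of $\KK(M,g_\varepsilon)$ at $o$ is therefore the space of endomorphisms of $T_oM$ that annihilate $g_\varepsilon$, its curvature tensor, and all covariant derivatives of the latter. These are linear equations whose coefficients are continuous in $\varepsilon$. Finitely many of them define the solution space at $\varepsilon=0$, and the rank of that finite system does not drop for small $\varepsilon$.
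\end{proof}

\subsection{Symmetric spaces}\label{subsec:sym}
We recall some classical facts, see for instance \cite[\S8.3]{Wolf}. Every symmetric space is a Riemannian product
\begin{equation}\label{eq:split}
S=S_c\times\R^l\times S_-,
\end{equation}
where $S_c$ is compact, $S_-$ is of non-compact type, and any factor may be a point. The group $\Isom^0(S)$ splits accordingly. The holonomy group $\Hol(S)$ is the isotropy group of the group generated by the transvections. The space $S_-$ is simply connected.

Let $F$ be a compact symmetric space. Then $\s K=\Isom^0(F)$ is generated by the transvections, so $F=\s K/\s H$ with $\s H\cong\Hol(F)$. We have
\[
\g k=\g z\oplus\g k',\qquad \g k'=[\g k,\g k]=\g h\oplus\g p',\qquad \g h=[\g p',\g p'],
\]
where $\g z$ is the center and $\g z\oplus\g p'$ is the space of transvections at $o$. The subspaces $\g z$ and $\g p'$ are orthogonal in $T_oF$. The metric on $\g p'$ is the restriction of an invariant inner product $\beta$ on $\g k'$ with $\beta(\g h,\g p')=0$. If $\s K'$ is the connected subgroup with Lie algebra $\g k'$, the linear leaves through $o$ are the orbits $\Exp(\g a)\s K'\cdot o$ with $\g a\subset\g z$.

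\subsection{Left-invariant metrics on $\s{SU}_2$}
We identify $\g{su}_2$ with $(\R^3,\times)$, and let $b$ be the dot product.

\begin{lemma}\label{lem:su2}
Let $A=\diag(2,3,4)$ or $A=\diag(3,2,1)$, and put $C=(\tr A)\,\mathrm{Id}-2A$, so that $C=\diag(5,3,1)$ or $C=\diag(0,2,4)$, respectively. For the associated left-invariant metric, $\Phi_X=\ad_{CX}$ and $\KK(\s{SU}_2)=\{X^*:X\in\g{su}_2\}$.
\end{lemma}

\begin{proof}
The formula for $\Phi_X$ is immediate on the standard basis $e_1,e_2,e_3$. By \cite[Theorem~4.3]{Milnor}, the principal Ricci curvatures are proportional to $(C_2C_3,C_1C_3,C_1C_2)$, that is, to $(3,5,15)$ or $(8,0,0)$. By (R), the isotropy algebra preserves the left-invariant field $e_1$, and hence the Lie derivative of the metric along $e_1$. On the plane $e_1^\perp$ this symmetric tensor is traceless, and it is non-zero because $A_2\neq A_3$. Thus the isotropy algebra is trivial.
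\end{proof}

\section{The closure of a leaf of symmetry}\label{sec:closure}

\begin{proof}[Proof of Theorem~B\,(i)]
Write $M=\s G/\s H$ with $\s G=\Isom^0(M)$, and let $\g p=\{X\in\g g:\Phi_X=0\}$ be the space of transvections at $o$. By \cite[\S3]{ORT}, we have $[\g p,\g p]\subset\g h$, the space $\g k=[\g p,\g p]\oplus\g p$ is an involutive subalgebra, and the leaf $L$ through $o$ is the orbit of the corresponding connected subgroup.

Since $\g g$ is compact, $\g k$ is the direct sum of its center $\g a$ and the semisimple ideal $\g k'=[\g k,\g k]$. Both are preserved by the involution, and $[\g p,\g p]\subset\g k'$. Hence $\g p=\g a\oplus\g p'$ and $\g k'=[\g p,\g p]\oplus\g p'$, where $\g p'=\g p\cap\g k'$. The connected subgroup $\s K'$ with Lie algebra $\g k'$ is compact. Let $\s T$ be the closure of $\Exp(\g a)$, which is a torus commuting with $\s K'$. Then
\[
L=\Exp(\g a)\s K'\cdot o,\qquad F=\overline L=\s T\s K'\cdot o,\qquad T_oF=(\g t+\g p')\cdot o .
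\]
As $\s H$ normalizes $\g p$, it normalizes $\s T$ and $\s K'$. So $\s T\s K'\s H$ is a compact subgroup, and the closures of the leaves are the fibers of $\s G/\s H\to\s G/\s T\s K'\s H$.

Let $\g c$ be the centralizer of $\g p$ in $\g g$. It contains $\g t$ and centralizes $\g t+\g k'$. We claim that
\begin{equation}\label{eq:claims}
[X,AX]=0,\qquad A\g c\subset\g c,\qquad [AX,\g c]=0\qquad\text{for all }X\in\g p.
\end{equation}
The first identity follows from $\Phi_XX=2[X,AX]$. It implies
\[
A\ad_X^2-\ad_X^2A=[A\ad_X+\ad_XA,\ad_X]=[\ad_{AX},\ad_X]=0 .
\]
So $A$ preserves $\ker\ad_X^2=\ker\ad_X$ for each $X\in\g p$, and hence it preserves $\g c$. Finally, for $Z\in\g c$ we get $0=\Phi_XZ=-[AX,Z]$.

Now let $Y=Z+X$ with $Z\in\g t$ and $X\in\g p'$. By~\eqref{eq:claims}, each of the brackets $[Z,AZ]$, $[Z,AX]$, $[X,AZ]$ and $[X,AX]$ vanishes. Thus $\Phi_YY=2[Y,AY]=0$, which means that $(\nabla_{Y^*}Y^*)_o=0$. Hence $\Exp(tY)\cdot o$ is a geodesic of $M$. Since $F$ is an orbit, it follows that $F$ is totally geodesic.

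For $Z\in\g t$ and $U,V\in\g t+\g k'$ we have $[Z,U]=[AZ,U]=0$, and so
\[
b(\Phi_ZU,V)=b([Z,AU],V)=-b(AU,[Z,V])=0.
\]
Therefore all elements of $\g t+\g p'$ restrict to transvections of $F$ at $o$, and $F$ is symmetric. Moreover, $Q(\g t,\g p')=0$, because $A\g t\subset\g c$ is $b$-orthogonal to $[\g k,\g k]$. As $\g t$ is central in $\g t+\g k'$ and $\g k'$ is semisimple, $\g t\cdot o$ is tangent to the local Euclidean factor of $F$, and $\g p'\cdot o$ to the factor of compact type. Thus $L$ is a linear leaf.
\end{proof}

\begin{proof}[Proof of Theorem~B\,(iii)]
We keep the notation above. Suppose that $M$ is simply connected and $L$ is not closed. Then $0\neq\g a\cdot o\neq\g t\cdot o$, so $k:=\dim\g t\cdot o\ge2$. The group $\s H$ is connected and normalizes the torus $\s T$, so it centralizes it. Hence the $k$-torus $\s T/(\s T\cap\s H)$ acts freely on $\s G/\s H$ from the right. The quotient is a closed simply connected manifold whose second homotopy group surjects onto $\mathbb Z^k$. Its second Betti number is at least $2$, so its dimension is at least $4$. Thus $\dim M\ge6$.

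For the example, let $\g g=\g{su}_2\oplus\g{su}_2$, with standard bases $e_i$ and $e_i'$. Put $\g t=\R e_1\oplus\R e_1'$ and $\zeta=\sqrt2e_1-e_1'$, and consider the left-invariant metric on $\s{SU}_2\times\s{SU}_2$ given by
\[
A=\big(\diag(3,2,1)\oplus\diag(3,2,1)\big)+\varepsilon\,b(\zeta,\cdot)\,\zeta,
\]
with $\varepsilon>0$ small. By (P) and Lemmas~\ref{lem:semi} and~\ref{lem:su2}, all Killing fields come from $\g g$. The automorphism of $\g g$ equal to $1$ on $\g t$ and $-1$ on $\g t^\perp$ commutes with $A$, so $\g p=(\g p\cap\g t)\oplus(\g p\cap\g t^\perp)$. By Lemma~\ref{lem:su2}, the map $X\mapsto\Phi_X$ is injective on $\g t^\perp$ for $\varepsilon=0$, and hence for small $\varepsilon$. For $X\in\g t$ we have $\Phi_X=-\varepsilon\,b(\zeta,X)\ad_\zeta$. Consequently $\g p=\R(e_1+\sqrt2e_1')$, and the leaf of symmetry is a line that is dense in a $2$-torus.

If the metric were reducible, (P) would split $\g g$ into two non-zero ideals with orthogonal orbits. This is impossible, since $Q(e_1,e_1')\neq0$.
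\end{proof}

\section{Homogeneous fibrations with a prescribed symmetric fiber}\label{sec:blocks}

\subsection{Compact fibers}\label{subsec:compact}
Let $F=\s K/\s H$ be a compact symmetric space as in \S\ref{subsec:sym}. Let $\rho_i\colon\s K\to\s U_{n_i}$, for $1\le i\le m$, be irreducible representations with trivial common kernel. Using $\rho=(\rho_1,\dots,\rho_m)$ and the embeddings $u\mapsto\diag(u,\det u^{-1})$, we obtain inclusions
\[
\s H<\s K<\s U:=\prod_i\s U_{n_i}<\s G:=\prod_i\s{SU}_{n_i+1}.
\]
Write $\g u=\g u'\oplus\g t$, where $\g u'=\bigoplus_i\g{su}_{n_i}$ and $\g t=\bigoplus_i\R Z_i$ is the center. Then $\g g=\g u\oplus\g w$, where $\g w=\bigoplus_i\g w_i$ and $\g w_i\cong\C^{n_i}$ is the off-diagonal block of $\g{su}_{n_i+1}$. We normalize $Z_i$ so that $\ad_{Z_i}$ is the complex structure of $\g w_i$. Note that $[\g w,\g w]=\g u$, and that $\ad$ maps $\g u$ isomorphically onto $\bigoplus_i\g u(\g w_i)$. By Schur's lemma, $\g z\subset\g t$, and the centralizer of $\g k'\subset\g u'$ in $\g u$ is $\g t$.

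Let $b=\sum_ic_ib_i$, where $c_i>0$ and $b_i(X,Y)=-\tr(XY)$ on the $i$-th factor, and assume that $b(\g h,\g p')=0$. Let $\g v$ be the orthogonal complement of $\g k'$ in $\g u'$. Given $\tau_1,\dots,\tau_m>0$, we define
\begin{equation}\label{eq:A}
A=0\ \text{on }\g h,\qquad A=2\ \text{on }\g p',\qquad A=1\ \text{on }\g v\oplus\g w,\qquad AZ_i=\tau_iZ_i .
\end{equation}
This gives $\s G$-invariant metrics on $\s G/\s H$ and on its universal cover $N_c=\s G/\s H^0$. The torus $\Exp(\g t)$ centralizes $\s H$, and its adjoint action commutes with $A$. So it acts isometrically from the right on both spaces, and each $Z\in\g t$ defines a $\s G$-invariant Killing field $\hat Z$. By~\eqref{eq:koszul},
\begin{equation}\label{eq:dZ}
d\hat Z^\flat_o=-b(\ad_{AZ}\,\cdot,\cdot).
\end{equation}

\begin{proposition}\label{prop:compact}
For $(\tau_1,\dots,\tau_m)$ outside a finite union of affine hyperplanes,
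\begin{equation}\label{eq:conclusion}
\KK(N_c)=\{X^*+\hat Z:X\in\g g,\ Z\in\g t\}\cong\g g\oplus\g t\qquad\text{and}\qquad\g s_o=\g p'\oplus\g t .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the Ricci tensor.} We apply~\eqref{eq:ricci} with a basis adapted to $\g m=\g p'\oplus\g v\oplus\g t\oplus\g w$. By $\Ad(\Exp\g t)$-invariance, the Ricci endomorphism preserves each $\g w_i$ and their orthogonal complement $\g p'\oplus\g v\oplus\g t$. For $X=Z_i$ and $Y$ in this complement, the first two terms of~\eqref{eq:ricci} cancel, and the third gives
\[
\Ric(Z_i,Y)=-\tfrac14\tau_i\tr_{\g w_i}(\ad_{Z_i}\ad_{AY}).
\]
This real trace vanishes for $Y\in\g u'$ and for $Y=Z_j$ with $j\ne i$. So $Z_i$ is an eigenvector, with eigenvalue $n_i\kappa_i\tau_i$, where $\kappa_i=1/(2b(Z_i,Z_i))$.

On $\g p'\oplus\g v$, no term of~\eqref{eq:ricci} depends on the $\tau_j$. For $X=Y\in\g w_i$, the summands in which a basis vector lies in $\g t$ cancel. The only remaining dependence on the $\tau_j$ comes from the $\g t$-components of the brackets $[X,e_\alpha]$, which contribute $-\kappa_i\tau_i|X|^2$. Thus the Ricci endomorphism of $\g w_i$ is $R_i-\kappa_i\tau_i\,\mathrm{Id}$, with $R_i$ independent of the $\tau_j$.

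It follows that, outside finitely many affine hyperplanes, all the eigenvalues $n_i\kappa_i\tau_i$ are simple. We assume this from now on. By (R), the fields $\hat Z_i$ are invariant under $\Isom^0(N_c)$.

\emph{Step 2: the Killing fields.} Let $D\in\g{so}(T_oN_c)$ belong to the full isotropy algebra. By~\eqref{eq:dZ}, $(\nabla\hat Z_i)_o$ equals $-\frac{\tau_i}2\ad_{Z_i}$ on $\g w_i$ and vanishes on the orthogonal complement. Since $D$ commutes with these operators, it preserves each $\g w_i$ and is complex linear there. Hence $D|_{\g w}=\ad_Y|_{\g w}$ for some $Y\in\g u$.

The distribution defined by $\g w$ is the sum of the images of the $\nabla\hat Z_i$, so it is invariant under $\Isom^0(N_c)$. Therefore $D$ preserves its Levi form, which is the map
\[
\g w\times\g w\to\g u/\g h,\qquad (x,y)\mapsto[x,y]+\g h.
\]
That is, $D([x,y]+\g h)=[Y,[x,y]]+\g h$. Since $[\g w,\g w]=\g u$, we conclude that $\ad_Y$ preserves $\g h$ and induces $D$ on all of $\g g/\g h$.

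In particular, $\ad_Y$ is skew-symmetric for both $Q$ and $b$, so it commutes with $A$. It thus preserves the eigenspaces $\g h$ and $\g p'$ of $A|_{\g u'}$, and it normalizes the semisimple algebra $\g k'$. As the centralizer of $\g k'$ in $\g u$ is $\g t$, we get $Y\in\g h\oplus\g p'\oplus\g t$. The $\g p'$-component $Y'$ of $Y$ satisfies $[Y',\g p']\subset\g p'\cap\g h=0$. Since $\g p'$ generates $\g k'$, this forces $Y'=0$.

Hence the full isotropy algebra has dimension at most $\dim\g h+\dim\g t$, and $\dim\KK(N_c)\le\dim\g g+\dim\g t$. On the other hand, the map $(X,Z)\mapsto X^*+\hat Z$ is injective, because $\g g$ is semisimple and $\g h$ contains no non-zero ideal of $\g g$. This proves the first assertion.

\emph{Step 3: the transvections.} By~\eqref{eq:Phi} and~\eqref{eq:dZ}, $X^*+\hat Z$ is a transvection at $o$ if and only if
\begin{equation}\label{eq:trans}
A\ad_X+\ad_XA=\ad_{A(X+Z)}.
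\end{equation}
Evaluating~\eqref{eq:trans} on $Z_i$ gives $\tau_i[X_{\g w_i},Z_i]=0$, so $X\in\g u$. Restricting it to $\g w$, on which $\g u$ acts faithfully, gives $2X=A(X+Z)$. Thus the $\g u'$-component of $X$ lies in $\g p'$, and $\g s_o\subset\g p'\oplus\g t$.

Conversely, let $X\in\g p'$. Then $\ad_X$ interchanges $\g h$ and $\g p'$, preserves $\g v\oplus\g w$ and annihilates $\g t$. So~\eqref{eq:trans} holds with $Z=0$. If $V\in\g t$, then~\eqref{eq:trans} holds for $X=\frac12AV$ and $Z=V-X$, and the resulting transvection has value $V$ at $o$.
\end{proof}

We now choose the data so that the fiber $\s K\cdot o$ of $\s G/\s H\to\s G/\s K$ carries the given metric.

\begin{lemma}\label{lem:data}
For every compact symmetric space $F$, one can choose $m\ge1$ and $\rho_i,c_i,\tau_i$ so that \eqref{eq:conclusion} holds, the orbit $\s K\cdot o\subset\s G/\s H$ is equivariantly isometric to $F$, and no $Z_i$ lies in $\g z$.
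\end{lemma}

\begin{proof}
We list every representation that we use twice. An element of $\g z$ then has equal components in the two corresponding factors, so $Z_i\notin\g z$ for all $i$.

Start with a non-empty finite family of irreducible representations with trivial common kernel. Give them weights $c_i$ so small that $\frac12\beta-\sum c_i\rho_i^*b_i$ is positive definite on $\g k'$. This invariant form is a positive combination of the negative Killing forms of the simple ideals of $\g k'$. These are the forms $\rho^*b$ associated with the irreducible representations of $\s K$ on the complexified simple ideals. Adding these representations with suitable weights, we achieve $b|_{\g k'}=\frac12\beta$. Thus $b(\g h,\g p')=0$, and $Q|_{\g p'}$ is the metric of $F$.

Next choose the $\tau_i$ as in Proposition~\ref{prop:compact}, and so small that $q:=\langle\cdot,\cdot\rangle_F|_{\g z}-Q|_{\g z}$ is positive definite. The differentials of the characters $\chi\colon\s K\to\s U_1$ form a lattice in $\g z^*$. Their squares generate a convex cone that is dense in the cone of positive semidefinite forms, and which therefore contains every positive definite form. So $q=\sum_jd_j|d\chi_j|^2$ for finitely many characters $\chi_j$ and constants $d_j>0$.

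Add the $\chi_j$ to the list. For each of them, fix a parameter $\tau$ for which Proposition~\ref{prop:compact} applies to $\s{SU}_2$ (the case $m=n_1=1$, with $\s K$ trivial). Then choose the weight $c$ so that the total contribution of $\chi_j$ to $Q|_{\g z}$ is $d_j|d\chi_j|^2$. This does not change $b|_{\g k'}$. As $\g z\subset\g t$ is orthogonal to $\g p'$, the orbit $\s K\cdot o=\s K/\s H$ is now isometric to $F$. The characters are trivial on $\s H^0$, so the new space $N_c$ is the Riemannian product of the previous one and some Berger spheres. Each factor satisfies~\eqref{eq:conclusion}, and by (P) so does the product.
\end{proof}

\subsection{Fibers of non-compact type}\label{subsec:noncompact}
Let $S_-=\s K_-/\s H_-$ be of non-compact type and positive dimension, with $\s K_-=\Isom^0(S_-)$ and Cartan decomposition $\g k_-=\g h_-\oplus\g p_-$. Let $W=\g k_-\oplus\g k_-^*$, with its canonical $\s K_-$-invariant symplectic form $\omega$. The Cartan involution gives an inner product on $W$, with orthogonal summands, for which $\g h_-$ acts by skew-symmetric operators and $\g p_-$ by symmetric ones.

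Let $\g n=W\oplus\R Z_-$ be the Heisenberg algebra, with bracket $[x,y]=\omega(x,y)Z_-$, and let $\s N$ be its simply connected group. Put
\[
\s G_-=\s K_-\ltimes\s N,\qquad N_-=\s G_-/\s H_- .
\]
The space $N_-$ is simply connected, and $[\g g_-,\g g_-]=\g g_-$. In particular, $\s G_-$ is unimodular. We give $N_-$ the invariant metric for which $\g p_-\oplus W\oplus\R Z_-$ is an orthogonal sum, $\g p_-$ carries the metric of $S_-$, $W$ carries the inner product above, and $|Z_-|^2=\tau$. The orbit $\s K_-\cdot o$ is isometric to $S_-$. Let $\theta_-$ be the invariant $1$-form that vanishes on $\g p_-\oplus W$ and has $\theta_-(Z_-)=1$.

\begin{proposition}\label{prop:noncompact}
For large $\tau$, the space $N_-$ is irreducible, $\theta_-$ is invariant under $\Isom^0(N_-)$, and
\[
\g p_-\subset\g s_o\subset\g p_-\oplus\R Z_-=\ker(d\theta_-)_o .
\]
\end{proposition}

\begin{proof}
Let $X\in\g p_-$. The first expression in~\eqref{eq:koszul} vanishes for $U,V\in\g k_-$ because $S_-$ is symmetric. It vanishes for $U\in\g k_-$ and $V\in\g n$ because $Q(\g k_-,\g n)=0$. It vanishes for $U,V\in\g n$ because $\ad_X|_{\g n}$ is symmetric and $[\g n,\g n]$ is orthogonal to $X$. So $\g p_-\subset\g s_o$. Also, $d\theta_-=-\omega$ has kernel $\g p_-\oplus\R Z_-$.

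Changing the sign of $Z_-$ and of one summand of $W$ defines an isometric automorphism. The two automorphisms so obtained show that $Z_-$ is a Ricci eigenvector. By~\eqref{eq:ricci}, its eigenvalue is $\frac\tau4\dim W$, whereas $\Ric(X,X)$ is non-increasing in $\tau$ for $X\perp Z_-$. So this eigenvalue is simple for large $\tau$. By (R), the central Killing field $Z_-^*$ and the form $\theta_-$ are invariant under $\Isom^0(N_-)$. If $X$ is a transvection at $o$, it follows that $\nabla_XZ_-^*=\nabla_{Z_-^*}X=0$ at $o$. Thus $X_o\in\ker(d\theta_-)_o$.

Finally, let $E$ be a parallel distribution. Since $Z_-^*$ spans a Ricci eigenspace, we may assume that it is tangent to $E$, after replacing $E$ by $E^\perp$ if necessary. Then $E$ also contains the image of $\nabla Z_-^*$, and hence the tangent spaces of all $\s N$-orbits. So $(\nabla_{x^*}x^*)_o\in E_o$ for all $x\in W$. For $X\in E_o^\perp\subset\g p_-$, Equation~\eqref{eq:koszul} yields
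\[
0=\langle\nabla_{x^*}x^*,X^*\rangle_o=Q([X,x],x)\qquad\text{for all }x\in W.
\]
As $\g p_-$ acts faithfully on $W$ by symmetric operators, $X=0$. Therefore $E=TN_-$.
\end{proof}

\section{The realization of symmetric spaces as leaves of symmetry}\label{sec:real}

\subsection{Removing directions from the distribution of symmetry}
Let $\Sigma$ be $\s{SU}_2$ with the left-invariant metric $A=\diag(2,3,4)$ of Lemma~\ref{lem:su2}. Let $\xi=(1,1,1)$, and let $\eta$ be the left-invariant $1$-form $b(\xi,\cdot)$. What matters about this choice is that $C=\diag(5,3,1)$ is invertible and $[\xi,C^{-1}\xi]\neq0$.

\begin{proposition}\label{prop:coupling}
Let $N$ be a simply connected homogeneous space with no Euclidean de Rham factor, and let $\theta_1,\dots,\theta_r$ be non-zero $1$-forms invariant under $\Isom^0(N)$. Let $g_0$ be the product metric on $\widetilde M=N\times\Sigma^r$, let $\eta_j$ be the form $\eta$ on the $j$-th copy $\Sigma_j$ of $\Sigma$, and put
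\[
g_\varepsilon=g_0+\varepsilon\sum_j(\theta_j\otimes\eta_j+\eta_j\otimes\theta_j).
\]
For small $\varepsilon\neq0$, this is a homogeneous metric with $\KK(\widetilde M)=\KK(N)\oplus\g{su}_2^{\,r}$, and
\[
\g s_o(\widetilde M)=\{v\in\g s_o(N):\ \theta_j(v)=0\ \text{and}\ \iota_vd\theta_j=0\ \text{for all }j\}.
\]
\end{proposition}

\begin{proof}
The transitive group $\Isom^0(N)\times\s{SU}_2^{\,r}$ preserves $g_\varepsilon$. By (P) and Lemma~\ref{lem:su2}, it induces all Killing fields of $g_0$. By Lemma~\ref{lem:semi}, the same holds for $g_\varepsilon$.

Let $X=Y+\sum_jy_j^*$, with $Y\in\KK(N)$ and $y_j\in\g{su}_2$. Its $g_\varepsilon$-dual is
\[
Y^\flat+\sum_j(y_j^*)^\flat+\varepsilon\sum_j\big(\theta_j(Y)\,\eta_j+\eta_j(y_j^*)\,\theta_j\big),
\]
where $\flat$ refers to $g_0$. By invariance and Cartan's formula, $d(\theta_j(Y))=-\iota_Yd\theta_j$, and similarly for $\eta_j(y_j^*)$. Also, $d\eta=-b(\ad_\xi\cdot,\cdot)$. We differentiate the dual form and separate its components on $N\times N$, on $\Sigma_j\times\Sigma_j$ and on $N\times\Sigma_j$; the other components vanish. We find that $X$ is a transvection at $o$ if and only if the following hold at $o$, for all $j$, all $u\in T_oN$ and all $x\in\g{su}_2$:
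\begin{gather}
dY^\flat+\varepsilon\textstyle\sum_k\eta(y_k)\,d\theta_k=0,\label{eq:c1}\\
Cy_j=\varepsilon\,\theta_j(Y)\,\xi,\label{eq:c2}\\
d\theta_j(Y,u)\,b(\xi,x)+\theta_j(u)\,b([\xi,y_j],x)=0.\label{eq:c3}
\end{gather}
In~\eqref{eq:c3}, take $x=[\xi,y_j]$, which is $b$-orthogonal to $\xi$, and take $u$ with $\theta_j(u)\ne0$. We obtain $[\xi,y_j]=0$. By~\eqref{eq:c2}, this says that $\theta_j(Y)[\xi,C^{-1}\xi]=0$. Hence $\theta_j(Y)=0$ at $o$, and $y_j=0$. The system then reduces to $dY^\flat=0$, $\theta_j(Y)=0$ and $\iota_Yd\theta_j=0$ at $o$, as claimed.
\end{proof}

\subsection{The construction}
The existence statements in Theorems~A and~B both follow from the next result.

\begin{theorem}\label{th:main}
Let $L$ be a linear leaf of a compact symmetric space $F$, and let $S_-$ be a symmetric space of non-compact type or a point. Then there is an irreducible non-symmetric homogeneous space $M$, containing $F\times S_-$ as a closed Riemannian submanifold, in which $L\times S_-$ is a leaf of symmetry. The space $M$ is compact if $S_-$ is a point, and simply connected if $\Hol(F)$ is connected.
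\end{theorem}

\begin{proof}
Write $F=\s K/\s H$ and $L=\Exp(\g a)\s K'\cdot o$, with $\g a\subset\g z$. Take $\s G/\s H$ and $N_c$ from Lemma~\ref{lem:data} and $N_-$ from Proposition~\ref{prop:noncompact}, and let $N=N_c\times N_-$. If $S_-$ is a point, all objects with subscript ``$-$'' are omitted. The space $N$ is simply connected and has no Euclidean de Rham factor.

Put $\g e=\g t\oplus\R Z_-$. We extend each $\theta\in\g e^*$ by zero on $\g u'\oplus\g w\oplus\g k_-\oplus W$. By~\eqref{eq:conclusion}, Proposition~\ref{prop:noncompact} and (P), this defines an $\Isom^0(N)$-invariant $1$-form, and
\[
\g p'\oplus\g t\oplus\g p_-\subset\g s_o(N)\subset\g p'\oplus\g p_-\oplus\g e.
\]
Moreover, $\iota_vd\theta=0$ for all $v\in\g s_o(N)$. This follows from $[\g u,\g g]\subset\g u'\oplus\g w$ on $N_c$, and from Proposition~\ref{prop:noncompact} on $N_-$.

None of the vectors $Z_1,\dots,Z_m,Z_-$ lies in $\g a$. So the annihilator of $\g a$ in $\g e^*$ has a basis $\theta_1,\dots,\theta_r$ in which $\theta_1$ is non-zero on each of them. We apply Proposition~\ref{prop:coupling} to these forms. It gives a metric on $\widetilde M=N\times\Sigma^r$ with
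\[
\KK(\widetilde M)\cong\g g\oplus\g t\oplus\KK(N_-)\oplus\g{su}_2^{\,r},\qquad \g s_o=\g a\oplus\g p'\oplus\g p_- .
\]
In particular, $\widetilde M$ is not symmetric. Since $\Ad(\s H)$ fixes $\g t$ pointwise, the metric and all its Killing fields descend to
\[
M=\s G/\s H\times N_-\times\Sigma^r .
\]
So $M$ is homogeneous and has the same subspace $\g s_o$. It is compact if $S_-$ is a point, and simply connected if $\s H\cong\Hol(F)$ is connected.

The orbit of $\s K\times\s K_-$ through $o$ is closed, and it is isometric to $F\times S_-$ because the forms $\eta_j$ vanish on it. The orbit $L\times S_-$ of the subgroup $\Exp(\g a)\s K'\times\s K_-$ has tangent space $\g s_o$ at $o$. By invariance of $\g s$, it is a complete integral manifold of $\g s$, and hence a leaf of symmetry.

It remains to prove irreducibility. Since $\widetilde M$ is not flat, we can write $\widetilde M=M'\times M''$, with $M'$ irreducible and not flat. Let $P$ be the parallel projection onto $TM'$. By (P), the map $X\mapsto PX$ is the projection of $\KK(\widetilde M)$ onto the ideal $\KK(M')$ along the ideal $\KK(M'')$. In particular, $P[X,Y]=[PX,Y]$.

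Consider the tangent spaces at $o$ to the orbits of the factors $\s{SU}_{n_i+1}$ of $\s G$, to $N_-$, and to the $\Sigma_j$. We call them \emph{blocks}; they span $T_o\widetilde M$. We claim that each block lies in $T_oM'$ or in $T_oM''$. For $\s{SU}_{n_i+1}$ and $\Sigma_j$ this holds because a simple ideal of $\KK(M')\oplus\KK(M'')$ lies in one of the two summands. For $N_-$, note that
\[
P\g g_-=P[\g g_-,\g g_-]\subset[\KK(\widetilde M),\g g_-]\subset\KK(N_-).
\]
So $P$ preserves the tangent bundle of the copy of $N_-$ through $o$. It restricts there to a projection that is parallel for the induced metric, which is the original metric of $N_-$. Since $N_-$ is irreducible, this restriction is $0$ or the identity, and the claim follows.

Two non-orthogonal blocks must lie in the same factor. By the choice of $\theta_1$, the block of $\Sigma_1$ is non-orthogonal to every block of $N$. Since $\theta_j\ne0$, the block of $\Sigma_j$ is non-orthogonal to some block of $N$. Therefore all blocks lie in one factor, and $M''$ is a point.
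\end{proof}

\begin{proof}[Proof of Theorem~B\,(ii)]
Apply Theorem~\ref{th:main} with $S_-$ a point. As $F$ is closed in $M$ and $L$ is dense in $F$, the closure of $L$ is $F$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Write $S=S_c\times\R^l\times S_-$ as in~\eqref{eq:split}. Let $F$ be the product of $S_c$ with $l$ flat square $2$-tori. Choosing a line of irrational slope in each torus, we obtain a linear leaf of $F$ isometric to $S_c\times\R^l$. Theorem~\ref{th:main} provides an irreducible non-symmetric homogeneous space $M$ whose leaf of symmetry is isometric to $S$. If $S$ has non-negative curvature, then $S_-$ is a point and $M$ is compact. If $\Hol(S)$ is connected, then so is $\Hol(F)\cong\Hol(S_c)$, and $M$ is simply connected.

Conversely, let $S$ be the leaf through $o$ of any homogeneous space $M$. If $M$ is compact, then by Theorem~B\,(i) the leaf is totally geodesic in a compact symmetric space, so it has non-negative curvature.

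If $M$ is simply connected, the isotropy group $\s H$ of $\Isom^0(M)$ at $o$ is connected, and it preserves $S$. Every transvection of $S$ is the restriction of an element of $\Isom^0(M)$, so $\Hol(S)\subset\s H|_{T_oS}$. Hence $\Hol(S)$ lies in the identity component of the isotropy group of $S$, which is $\Hol^0(S)\times\s{SO}_l$ by \S\ref{subsec:sym}. Since $\Hol(S)$ acts trivially on the factor $\R^l$, we conclude that $\Hol(S)=\Hol^0(S)$ is connected.
\end{proof}

\end{document}
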